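\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}.}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Nearly aligned flocks]{A short proof of global existence for nearly aligned flocks}
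\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy proved that the singular Euler alignment system on $\T^n$ has a global, exponentially flocking solution when the amplitude of the initial velocity is small compared with higher norms of the data. We give a short proof of this theorem, which propagates one exponentially decaying H\"older bound on the velocity. It rests on a doubling identity for finite differences and a single bilinear estimate, and it treats all orders $0<\al<2$ at once.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Euler alignment system
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\nabla\cdot(\rho u)&=0,\\
u_t+u\cdot\nabla u&=\cC(u,\rho),
\end{aligned}
\right.
\qquad (x,t)\in\T^n\times\R_+,
\end{equation}
a hydrodynamic form of the Cucker--Smale model \cite{CS}. We identify functions on $\T^n$ with $2\pi$-periodic functions on $\R^n$. The alignment force is
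\[
\cC(u,\rho)(x)=\mathrm{p.v.}\int_{\R^n}\big(u(x+z)-u(x)\big)\rho(x+z)\frac{\dd z}{|z|^{n+\al}},\qquad 0<\al<2.
\]
Equivalently, $\cC(u,\rho)=\cL(\rho u)-u\cL\rho$, where
\[
\cL f(x)=\mathrm{p.v.}\int_{\T^n}\phi(x-y)\big(f(y)-f(x)\big)\dd y,\qquad \phi(x)=\sum_{k\in\Z^n}|x+2\pi k|^{-n-\al}.
\]

In one dimension, smooth data without vacuum give global solutions \cite{DKRT,ST1,ST2,ST3}, thanks to a conservation law for the quantity $e=\nabla\cdot u+\cL\rho$. That law survives for unidirectional flows, whose global regularity is proved in \cite{LS,LMTX,TX}. For general flows in higher dimensions the known global results need smallness. Danchin, Mucha, Peszek and Wr\'oblewski \cite{DMPW} treat small velocities and nearly constant densities on $\R^n$ for $1<\al<2$. Shvydkoy \cite{S} covers all $0<\al<2$ and allows large variations of the density. Our purpose is to simplify the proof of his theorem.

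We write $|\cdot|_X$ for norms, $[f]_k=|\nabla^kf|_\infty$ for integer $k$, and $[f]_\ga$ for the H\"older seminorm of order $\ga\in(0,1)$. The mass $\cM=\int\rho\dd x$ and the mean velocity $\bar u=\cM^{-1}\int\rho u\dd x$ are conserved. The amplitude $A(t)=|u(t)-\bar u|_\infty$ obeys the known bound \cite{ST1}
\begin{equation}\label{e:A}
A(t)\leq A_0e^{-\phi_{\min}\cM t},\qquad \phi_{\min}=\min_{\T^n}\phi>0.
\end{equation}
To see this, choose a point $x$ and a unit vector $\ell$ with $\ell\cdot(u(x)-\bar u)=A$. The function $\ell\cdot u$ is maximal at $x$, so for almost every $t$
\[
A'=\cC(\ell\cdot u,\rho)(x)\leq\phi_{\min}\int_{\T^n}\ell\cdot\big(u(y)-u(x)\big)\rho(y)\dd y=-\phi_{\min}\cM A.
\]
A \emph{flocking state} is a solution with constant velocity $\bar u$ and density $\rho_\infty(x-t\bar u)$. The following is the main theorem of \cite{S}, with an explicit exponent $N$.

\begin{theorem}\label{t:main}
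Let $0<\al<2$, and let $N$ be an integer with $N>3+8/\min\{1,\al\}$. There is $R_0=R_0(n,\al)$ with the following property. Suppose that $R\geq R_0$, $m\geq n+4$, and that $(u_0,\rho_0)\in H^m(\T^n)\times H^{m-1+\al}(\T^n)$ satisfies $\rho_0>0$ and
\begin{equation}\label{e:data}
|\rho_0|_\infty,\ |\rho_0^{-1}|_\infty,\ [u_0]_3,\ [\rho_0]_3\leq R,\qquad A_0\leq R^{-N}.
\end{equation}
Then \eqref{e:main} has a unique solution in $C([0,\infty);H^m\times H^{m-1+\al})$ with these data. Moreover, there are a profile $\rho_\infty$ and constants $C,\de>0$ such that
\[
|u(t)-\bar u|_{C^2}+|\rho(t)-\rho_\infty(\cdot-t\bar u)|_{C^1}\leq Ce^{-\de t},\qquad t\geq0.
\]
\end{theorem}

The stability theorem of \cite{S} follows as well, with an exponent independent of $\al$.

\begin{theorem}\label{t:stab}
In the setting of Theorem~\ref{t:main}, suppose that $|u_0-\bar v|_\infty+|\rho_0-r_\infty|_\infty<\ep\leq\frac14$ for some flocking state with velocity $\bar v$ and profile $r_\infty$. Then $|\rho_\infty-r_\infty|_\infty<\ep^{1/4}$.
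\end{theorem}

From \cite{S} we keep the idea of testing a $C^{2+\ga}$ bound on $u$ with third differences at a first breakthrough time, a method that descends from \cite{KNV,CV}. We also keep the deduction of flocking and stability from such a bound. Three parts of that proof are replaced.

First, \cite{S} controls the density by estimating $e$ and $\nabla e$ and then inverting $\cL$. Here the H\"older bound on $u$ is integrable in time, so the continuity equation alone controls the density. Time integrability serves the same purpose in \cite{DMPW}, and exponentially decaying barriers are used in \cite{LMTX}.

Second, the nonlinear maximum principle of Constantin--Vicol type gives way to a comparison of the steps $h$ and $2h$ (Lemma~\ref{l:diss}). The identity behind it is the one familiar from Marchaud's inequality in approximation theory.

Third, the longest part of \cite{S} estimates three remainders separately, each in two ranges of $\al$. We derive all of them from one inequality (Lemma~\ref{l:rem}). Its proof moves a difference from the density onto the kernel, a device that \cite{S} applies to one remainder when $\al$ is small.

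Besides textbook facts on function spaces, the only result we quote without proof is local well-posedness with its continuation criterion.

\section{Proof of the main result}

\noindent\textsc{Local existence and notation}. We use the following theorem of Lear and Shvydkoy \cite[Theorem 1.1]{LS}, which holds for general data, not only unidirectional ones. Let $m>\frac n2+2$ and $(u_0,\rho_0)\in H^m\times H^{m-1+\al}$ with $\rho_0>0$. Then, on a maximal interval $[0,T)$, there is a unique solution with $\rho>0$ in the class
\begin{equation}\label{e:class}
u\in C_w([0,T);H^m)\cap L^2_{\rm loc}([0,T);H^{m+\al/2}),\qquad \rho\in C_w([0,T);H^{m-1+\al}),
\end{equation}
and $T=\infty$ if $\sup_{t<T}([u]_1+[\rho]_1)<\infty$.

For $m\geq n+4$, compact embedding gives $u,\rho\in C([0,T);C^3)$, which justifies the pointwise computations below. A solution in the class of Theorem~\ref{t:main} has positive density and satisfies \eqref{e:class} with $m-1$ in place of $m$, so it is unique. The routine passage from weak to strong continuity in time is made at the end.

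Set
\[
\ga=\tfrac12\min\{1,\al\},\qquad s=2+\ga,
\]
so that $N>3+4/\ga\geq11$. The constants $c,C>0$ and those implied by $\lesssim$ depend only on $n$ and $\al$, and $R$ is large in terms of them. Let $\tau_hf=f(\cdot+h)$, $\de_h=\tau_h-1$, and
\[
[f]_s=\sup_{x\in\R^n,\ h\in\R^n\setminus\{0\}}\frac{|\de_h^3f(x)|}{|h|^s}.
\]
It is classical that $|f|_\infty+[f]_s$ is equivalent to the $C^{2+\ga}$ norm \cite{T}. If $f$ is periodic with mean zero, then $-f(x)$ is the average of $\de_h^3f(x)$ over $h\in[0,2\pi]^n$, so $|f|_\infty\lesssim[f]_s$. Hence, for every periodic $f$, this equivalence and standard interpolation give
\begin{equation}\label{e:holder}
|\nabla f|_{C^{1+\ga}}\lesssim[f]_s,\qquad [f]_k\lesssim|f|_\infty^{1-k/s}[f]_s^{k/s}\quad(k=1,2).
\end{equation}

\step{Breakthrough scenario} Put $\la=(2\pi)^n\phi_{\min}/R$. Since $\cM\geq(2\pi)^n/R$, the bound \eqref{e:A} gives $A(t)\leq A_0e^{-\la t}$. We shall prove that
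\begin{equation}\label{e:barrier}
[u(t)]_s<\la e^{-\la t},\qquad 0\leq t<T.
\end{equation}
This holds at $t=0$. Indeed, $|\de_h^3u_0|\lesssim\min\{A_0,R|h|^3\}$, and since $s\leq\frac52$ and $N>11$,
\[
[u_0]_s\lesssim A_0^{1-s/3}R^{s/3}\leq R^{(5-N)/6}\leq R^{-7/6}.
\]
The function $t\mapsto[u(t)]_s$ is continuous. So if \eqref{e:barrier} fails, there is a first time $t^*\in(0,T)$ at which equality holds.

\step{Preliminary estimates on $[0,t^*]$} We have $\int_0^{t^*}[u]_s\dd t\leq1$, and this is all we need to control the density. If $f_t+u\cdot\nabla f=F$, then following pairs of characteristics gives
\[
|f(t)|_{C^\ga}\leq|f(0)|_{C^\ga}+\int_0^t\big(|F|_{C^\ga}+[u]_1|f|_{C^\ga}\big)\dd t'.
\]
Apply this to $f=\rho$ with $F=-\rho\nabla\cdot u$, and to $f=\partial_i\rho$ with $F=-\partial_iu\cdot\nabla\rho-\partial_i(\rho\nabla\cdot u)$. In both cases $|F|_{C^\ga}\lesssim[u]_s|\rho|_{C^{1+\ga}}$ by \eqref{e:holder}. Also, $\log\rho$ changes along characteristics at the rate $-\nabla\cdot u$. Gr\"onwall's lemma and \eqref{e:data} therefore yield
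\begin{equation}\label{e:rho}
\rho\geq c/R,\qquad |\rho|_{C^{1+\ga}}\leq CR\qquad\text{on }[0,t^*].
\end{equation}

\step{Bound on dissipation} A third difference that realizes $[v]_s$ cannot stay close to its maximum on a ball of radius $4|h|$. If it did, doubling the step would multiply it by almost $8$, whereas the seminorm allows only the factor $2^s$.

\begin{lemma}\label{l:diss}
Let $v\in C^3(\T^n)$ be scalar, $h\neq0$, and $w=\de_h^3v$. Suppose that $w(x)=|h|^s[v]_s$. Then for every $f\in C^1(\T^n)$ with $f\geq f_0>0$,
\[
\cC(w,f)(x)\leq-cf_0|h|^{s-\al}[v]_s.
\]
\end{lemma}

\begin{proof}
The function $G(z)=w(x)-w(x+z)$ is nonnegative. From $\de_{2h}^3=(1+\tau_h)^3\de_h^3$ we get
\[
\sum_{j=0}^3\binom3jG(z+jh)=8w(x)-\de_{2h}^3v(x+z)\geq(8-2^s)w(x).
\]
Since $s<3$, integration over $|z|<|h|$ gives $\int_{|z|<4|h|}G\dd z\geq c|h|^nw(x)$. It remains to note that
\[
-\cC(w,f)(x)=\int_{\R^n}G(z)f(x+z)\frac{\dd z}{|z|^{n+\al}}\geq\frac{f_0}{(4|h|)^{n+\al}}\int_{|z|<4|h|}G\dd z.\qedhere
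\]
\end{proof}

\step{Bound on remainders} If a bilinear map $\cB$ commutes with translations, then $\de_h\cB(f,g)=\cB(\de_hf,\tau_hg)+\cB(f,\de_hg)$. Iterating,
\begin{equation}\label{e:leibniz}
\de_h^3\cB(f,g)-\cB(\de_h^3f,\tau_{3h}g)=\sum_{j=1}^3\binom3j\cB\big(\de_h^{3-j}f,\ \tau_{(3-j)h}\de_h^jg\big).
\end{equation}

\begin{lemma}\label{l:rem}
For $u,v,\rho\in C^3(\T^n)$ and $0<|h|\leq1$,
\begin{align}
|\de_h^3(u\cdot\nabla v)-\tau_{3h}u\cdot\nabla\de_h^3v|&\lesssim|h|^s[u]_s[v]_s,\label{e:transport}\\
|\de_h^3\cC(v,\rho)-\cC(\de_h^3v,\tau_{3h}\rho)|&\lesssim|h|^{s-\al}[v]_2|\rho|_{C^{1+\ga}}.\label{e:force}
\end{align}
\end{lemma}

\begin{proof}
Write $r=|h|$. For $\cB(v,u)=u\cdot\nabla v$, the three terms in \eqref{e:leibniz} are bounded by multiples of $r[u]_1\,r^{1+\ga}[v]_s$, $r^2[u]_2\,r[v]_2$ and $r^s[u]_s[v]_1$. With \eqref{e:holder}, this proves \eqref{e:transport}.

For \eqref{e:force} we first show that
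\begin{equation}\label{e:bilinear}
|\cC(f,\de_hg)|\lesssim r^{1-\al}\big([f]_1+r[f]_2\big)\big(r^\ga[g]_\ga+r[g]_1\big).
\end{equation}
Fix a smooth radial function $\chi$ equal to $1$ for $|z|\leq2$ and to $0$ for $|z|\geq3$. Split the integral defining $\cC(f,\de_hg)(x)$ with the weights $\chi(z/r)$ and $1-\chi(z/r)$. In the first part we use
\[
\de_zf(x)\,\de_hg(x+z)=z\cdot\nabla f(x)\,\de_hg(x)+O\Big(|z|^2\big([f]_2\,r^\ga[g]_\ga+[f]_1[g]_1\big)\Big).
\]
The odd term has zero principal value. The error contributes $O\big(r^{2-\al}([f]_2\,r^\ga[g]_\ga+[f]_1[g]_1)\big)$, as \eqref{e:bilinear} allows.

For the second part let $K(z)=(1-\chi(z/r))|z|^{-n-\al}\de_zf(x)$. This kernel is integrable, vanishes for $|z|\leq2r$, and satisfies $|\nabla K(z)|\lesssim[f]_1|z|^{-n-\al}$. Thus $K(z-h)-K(z)$ has integral zero, vanishes for $|z|\leq r$, and is $O(r[f]_1|z|^{-n-\al})$. A change of variables gives
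\begin{align*}
\Big|\int K(z)\,\de_hg(x+z)\dd z\Big|&=\Big|\int\big(K(z-h)-K(z)\big)\,\de_zg(x)\dd z\Big|\\
&\lesssim r[f]_1[g]_\ga\int_{|z|>r}\frac{\dd z}{|z|^{n+\al-\ga}}\lesssim r^{1-\al+\ga}[f]_1[g]_\ga,
\end{align*}
because $\ga<\al$. This proves \eqref{e:bilinear}.

Now take $\cB=\cC$ in \eqref{e:leibniz}. The $j$-th term has the form $\cC(f,\de_hg)$, where $f=\de_h^{3-j}v$ and $g$ is a translate of $\de_h^{j-1}\rho$. Using $[\de_h\rho]_\ga\leq r[\nabla\rho]_\ga$ and $[\de_h\rho]_1\leq r^\ga[\nabla\rho]_\ga$, we find
\begin{align*}
j=1:&& [f]_1+r[f]_2&\lesssim r[v]_2,& r^\ga[g]_\ga+r[g]_1&\lesssim r^\ga|\rho|_{C^{1+\ga}},\\
j=2,3:&& [f]_1+r[f]_2&\lesssim [v]_2,& r^\ga[g]_\ga+r[g]_1&\lesssim r^{1+\ga}|\rho|_{C^{1+\ga}}.
\end{align*}
In each case \eqref{e:bilinear} gives the bound $Cr^{2+\ga-\al}[v]_2|\rho|_{C^{1+\ga}}$.
\end{proof}

\step{Main estimate} We work at time $t^*$. Set
\[
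Y=[u(t^*)]_s=\la e^{-\la t^*},\qquad \eta=A_0/\la\lesssim R^{1-N},
\]
so that $A(t^*)\leq\eta Y$. As $u(t^*)\in C^3$, the quotient defining $Y$ tends to zero, uniformly in $x$, when $|h|\to0$ or $|h|\to\infty$. Hence the supremum is attained at some pair $(x,h)$. Choose a unit vector $\ell$ such that the functions $v=\ell\cdot u$ and $w=\de_h^3v$ satisfy $w(x,t^*)=|h|^sY$. Then $[v]_s=Y$ and $\nabla w(x,t^*)=0$.

The small amplitude enters twice. Since $w\leq8A$, and by \eqref{e:holder} applied to $u-\bar u$,
\begin{equation}\label{e:small}
|h|\leq(8\eta)^{1/s}\leq1,\qquad [v]_2\lesssim\eta^{\ga/s}Y.
\end{equation}
Apply $\de_h^3$ to the equation $v_t+u\cdot\nabla v=\cC(v,\rho)$. By Lemmas \ref{l:diss} and \ref{l:rem}, together with \eqref{e:rho} and \eqref{e:small},
\[
w_t(x,t^*)\leq|h|^{s-\al}Y\Big(-\frac cR+CR\eta^{\ga/s}+C|h|^\al Y\Big).
\]
On the other hand, $w(x,t)\leq|h|^s\la e^{-\la t}$ for $t\leq t^*$, with equality at $t^*$. Therefore $w_t(x,t^*)\geq-\la|h|^sY$. We compare the two inequalities and use $Y\leq\la\lesssim1/R$, \eqref{e:small} and $\ga<\al$:
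\[
1\lesssim R^2\eta^{\ga/s}+|h|^\al\lesssim R^2\eta^{\ga/s}\lesssim R^{\,2-(N-1)\ga/s}.
\]
The last exponent is negative, since $N-1>2+4/\ga=2s/\ga$. For large $R$ this is a contradiction.

Thus \eqref{e:barrier} holds on $[0,T)$, and then so does \eqref{e:rho}. In particular $[u]_1+[\rho]_1$ stays bounded, and $T=\infty$.

\step{Flocking} By \eqref{e:A}, \eqref{e:holder} and \eqref{e:barrier},
\[
|u-\bar u|_{C^{2+\ga}}\lesssim e^{-\la t},\qquad A+[u]_1\lesssim A_0^{1/2}e^{-\la t}.
\]
Let $\tilde\rho(x,t)=\rho(x+t\bar u,t)$. The continuity equation and \eqref{e:rho} give
\[
|\tilde\rho_t|_\infty=|(u-\bar u)\cdot\nabla\rho+\rho\nabla\cdot u|_\infty\lesssim RA_0^{1/2}e^{-\la t}.
\]
So $\tilde\rho(t)$ has a uniform limit $\rho_\infty$, and
\begin{equation}\label{e:limit}
|\tilde\rho(t)-\rho_\infty|_\infty\lesssim R^2A_0^{1/2}e^{-\la t}.
\end{equation}
The limit inherits the bounds \eqref{e:rho}. Interpolating between \eqref{e:limit} and the $C^{1+\ga}$ bound, we obtain convergence in $C^1$ at the rate $\de=\la\ga/(1+\ga)$.

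\step{Stability} Under the hypothesis of Theorem~\ref{t:stab} we have $|\bar u-\bar v|<\ep$, hence $A_0<2\ep$. Also $R^2A_0^{1/4}\leq R^{-1}$, because $N\geq12$. Taking $t=0$ in \eqref{e:limit}, we get
\[
|\rho_0-\rho_\infty|_\infty\leq CR^{-1}A_0^{1/4}\leq\tfrac12\ep^{1/4}.
\]
Consequently $|\rho_\infty-r_\infty|_\infty<\ep+\frac12\ep^{1/4}\leq\ep^{1/4}$.

\step{Continuity in time} It remains to check that a solution in the class \eqref{e:class} is strongly continuous. This belongs to the local theory and uses no smallness. We work on a compact time interval, and constants may now depend on $m$. Write $D=\partial_t+u\cdot\nabla$ and $\jap\xi=(1+|\xi|^2)^{1/2}$.

The symbol of $\cL$ is $-c|\xi|^\al$, and for $\xi,\zeta\in\Z^n$
\[
\jap{\xi+\zeta}^{m-\al/2}\big||\xi+\zeta|^\al-|\zeta|^\al\big|\lesssim|\xi|\big(\jap\xi+\jap\zeta\big)^{p},\qquad p=m-1+\tfrac\al2>\tfrac n2.
\]
Young's inequality for Fourier series then gives $|\cC(u,\rho)|_{H^{m-\al/2}}\lesssim|\nabla u|_{H^p}|\rho|_{H^p}$, so $Du\in L^2H^{m-\al/2}$. Next, taking the divergence of the velocity equation shows that $e=\nabla\cdot u+\cL\rho$ satisfies
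\[
De=-\Tr\big((\nabla u)^2\big)-(\nabla\cdot u)\cL\rho\in L^\infty H^{m-1}.
\]
Thus, for both $(f,k,a)=(u,m,\al/2)$ and $(f,k,a)=(e,m-1,0)$, we have $f\in C_wH^k\cap L^2H^{k+a}$ and $Df\in L^2H^{k-a}$.

Let $M$ be the Fourier multiplier with symbol $\mu(\xi)=\min\{\jap\xi^k,L\}$. Uniformly in $L$,
\[
|\mu(\xi+\zeta)-\mu(\zeta)|\,|\zeta|\lesssim\jap\xi^k|\zeta|+|\xi|\jap\zeta^k.
\]
Since $k-1>n/2$, it follows that $|[M,u\cdot\nabla]f|_2\lesssim|u|_{H^k}|f|_{H^k}$. The $L^2$ energy identity for $Mf$ now yields
\[
\Big|\frac{\mathrm d}{\mathrm dt}|Mf|_2^2\Big|\lesssim|Df|_{H^{k-a}}|f|_{H^{k+a}}+|u|_{H^m}|f|_{H^k}^2.
\]
The right side is integrable in time and independent of $L$. Letting $L\to\infty$, we see that $|f(t)|_{H^k}$ is continuous, so the weakly continuous function $f$ is strongly continuous. Hence $u$ is continuous in $H^m$, and $\cL\rho=e-\nabla\cdot u$ is continuous in $H^{m-1}$. As the mass is constant, $\rho$ is continuous in $H^{m-1+\al}$. This completes the proof of Theorems \ref{t:main} and \ref{t:stab}. \qed

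\begin{thebibliography}{99}

\bibitem{CV}
P.~Constantin and V.~Vicol.
\newblock Nonlinear maximum principles for dissipative linear nonlocal operators and applications.
\newblock {\em Geom. Funct. Anal.}, 22(5):1289--1321, 2012.

\bibitem{CS}
F.~Cucker and S.~Smale.
\newblock Emergent behavior in flocks.
\newblock {\em IEEE Trans. Automat. Control}, 52(5):852--862, 2007.

\bibitem{DMPW}
R.~Danchin, P.~B. Mucha, J.~Peszek, and B.~Wr\'oblewski.
\newblock Regular solutions to the fractional Euler alignment system in the Besov spaces framework.
\newblock {\em Math. Models Methods Appl. Sci.}, 29(1):89--119, 2019.

\bibitem{DKRT}
T.~Do, A.~Kiselev, L.~Ryzhik, and C.~Tan.
\newblock Global regularity for the fractional Euler alignment system.
\newblock {\em Arch. Ration. Mech. Anal.}, 228(1):1--37, 2018.

\bibitem{KNV}
A.~Kiselev, F.~Nazarov, and A.~Volberg.
\newblock Global well-posedness for the critical 2D dissipative quasi-geostrophic equation.
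\newblock {\em Invent. Math.}, 167(3):445--453, 2007.

\bibitem{LS}
D.~Lear and R.~Shvydkoy.
\newblock Unidirectional flocks in hydrodynamic Euler alignment system II: singular models.
\newblock {\em Commun. Math. Sci.}, 19(3):807--828, 2021. arXiv:2002.05802.

\bibitem{LMTX}
Y.~Li, Q.~Miao, C.~Tan, and L.~Xue.
\newblock Global well-posedness and refined regularity criterion for the uni-directional Euler-alignment system.
\newblock arXiv:2308.09609, 2023.

\bibitem{S}
R.~Shvydkoy.
\newblock Global existence and stability of nearly aligned flocks.
\newblock {\em J. Dynam. Differential Equations}, 31(4):2165--2175, 2019.

\bibitem{ST1}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing.
\newblock {\em Trans. Math. Appl.}, 1(1):tnx001, 2017.

\bibitem{ST2}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing II: Flocking.
\newblock {\em Discrete Contin. Dyn. Syst.}, 37(11):5503--5520, 2017.

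\bibitem{ST3}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing III: Fractional diffusion of order $0<\al<1$.
\newblock {\em Phys. D}, 376/377:131--137, 2018.

\bibitem{TX}
C.~Tan and L.~Xue.
\newblock Global regularity for the unidirectional Euler-alignment system with supercritical dissipation.
\newblock arXiv:2609.25748, 2026.

\bibitem{T}
H.~Triebel.
\newblock {\em Interpolation theory, function spaces, differential operators}.
\newblock Johann Ambrosius Barth, Heidelberg, second edition, 1995.

\end{thebibliography}

\end{document}
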